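\documentclass[twoside,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\uc}[1]{\overset{#1}{\circ}}
\newcommand{\Ybar}{\overline{Y}}

\begin{document}

\title[A short construction of a surface with $p_g=0$ and $K^2=4$]{A short construction of a surface of general type \\ with $p_g=0$, $K^2=4$, and $\pi_1=\mathbb{Z}/2\mathbb{Z}$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 14J29; Secondary 14J17, 14J28}

\keywords{$\mathbb{Q}$-Gorenstein smoothing, Enriques surface, Kummer surface, surface of general type}

\begin{abstract}
We give a short proof that there is a minimal complex surface of general type with $p_g=0$, $K^2=4$, and $\pi_1=\mathbb{Z}/2\mathbb{Z}$. We blow up five distinct points on an explicit Enriques surface, contract one chain of rational curves, and smooth the resulting singular point.
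\end{abstract}

\maketitle

\section{Introduction}

This paper gives a simpler construction of a surface of general type with $p_g=0$, $K^2=4$, and fundamental group of order two. Surfaces of general type with $p_g=0$ and a small fundamental group are hard to find. Y.~Lee and J.~Park~\cite{LP} obtained simply connected ones with $K^2=2$ as $\mathbb{Q}$-Gorenstein smoothings of singular rational surfaces, and H.~Park, J.~Park and D.~Shin~\cite{PPS3,PPS4} reached $K^2=3,4$ in the same way. Szab\'o~\cite{Szabo} has recently given computer-assisted constructions with $K^2=5,6$.

For $\pi_1=\mathbb{Z}/2\mathbb{Z}$, examples were found by Barlow~\cite{Barlow} with $K^2=1$ and by Cartwright and Steger~\cite{CS} with $K^2=3$. J.~Keum and Y.~Lee applied the smoothing method to Enriques surfaces and treated $K^2=1,2,3$. The following theorem was then stated by H.~Park~\cite{Park}, whose example also appears in the joint paper~\cite{KLP}.

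\begin{theorem}\label{thm:main}
There is a minimal complex surface $S$ of general type such that $p_g(S)=0$, $K_S^2=4$, and $\pi_1(S)=\mathbb{Z}/2\mathbb{Z}$. One can choose $S$ so that $K_S$ is ample.
\end{theorem}

The only earlier construction we know is that of~\cite{Park,KLP}. It takes an elliptic Enriques surface from Kondo's classification~\cite{Kondo}, blows it up fifteen times, mostly at infinitely near points, and contracts two chains with nineteen components in all.

The new ingredient here is a configuration of ten smooth rational curves on an Enriques surface which becomes a single chain of class $T$ after five ordinary blow-ups. The curves come from $2$-torsion points and linear equations on the square of $\mathbb{C}/\mathbb{Z}[i]$, so their existence and intersections can be checked directly. No classification and no study of singular fibers is needed. The obstruction to smoothing vanishes by one residue computation, without following cohomology groups through the blow-ups. The configuration also contains no fiber of an elliptic fibration. This matters, because the nodal fiber used in~\cite{Park,KLP} gives a nonzero class in a group asserted there to vanish; see the remark at the end of Section~\ref{sec:smoothing}. We use no result of these two papers.

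The general method, including the use of rational curves to kill meridians, is that of Lee and Park~\cite{LP}. Starting from an Enriques surface, taking residues on its K3 cover, and proving ampleness with a Picard number count are ideas from~\cite{KLP,Park}. The description of the obstruction space as a summand of the logarithmic forms on the K3 cover is in Rana--Urz\'ua~\cite[\S3.1]{RanaU} and Reyes--Urz\'ua~\cite[\S2]{ReyesU}. The Enriques involution below is Lieberman's (see~\cite{MN}), and the Kummer surface on which it acts also occurs in~\cite{Kondo}.

\section{Main construction}\label{sec:construction}

Let $E=\mathbb{C}/\mathbb{Z}[i]$. Its $2$-torsion points are $0$ and
\[
a=\tfrac{1+i}{2},\qquad b=\tfrac12,\qquad c=\tfrac{i}{2}.
\]
Multiplication by $i$ fixes $a$ and exchanges $b$ and $c$. Let $\Ybar$ be the Kummer surface of $E\times E$, that is, the minimal resolution of $(E\times E)/\pm1$. It is a K3 surface, and $dx\wedge dy$ induces a nowhere vanishing $2$-form $\omega$ on it. The involution
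\[
\sigma(x,y)=(x+a,\ a-y)
\]
of $E\times E$ commutes with $-1$, and $\sigma(p)\ne\pm p$ for every $p$. So $\sigma$ acts freely on $\Ybar$, with $\sigma^*\omega=-\omega$. The quotient $Y=\Ybar/\sigma$ is an Enriques surface. In particular $K_Y\equiv0$, $\chi(\mathcal{O}_Y)=1$, $\pi_1(Y)=\mathbb{Z}/2\mathbb{Z}$, and $Y$ has Picard number $10$; see~\cite[VIII]{BHPV}.

A $2$-torsion point of $E\times E$ gives an exceptional $(-2)$-curve on $\Ybar$. An elliptic curve $\Gamma\subset E\times E$ through a $2$-torsion point gives a $(-2)$-curve $\Gamma/\pm1$ on $\Ybar$. This curve meets the exceptional curves of the four $2$-torsion points of $\Gamma$, each transversally at one point, and it meets no other exceptional curve. Distinct elliptic curves in $E\times E$ are transversal, so on $\Ybar$ their intersections at $2$-torsion points disappear. With these conventions we define curves $D_k'$ and $D_k''=\sigma(D_k')$ on $\Ybar$, for $0\le k\le10$, by the following tables.
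\[
\renewcommand{\arraystretch}{1.15}
\begin{array}[t]{c|c|c}
k & D_k' & D_k''\\ \hline
0 & (a,b) & (0,c)\\
1 & (b,c) & (c,b)\\
3 & (b,0) & (c,a)\\
5 & (a,0) & (0,a)\\
7 & (a,c) & (0,b)\\
10 & (0,0) & (a,a)
\end{array}
\qquad
\begin{array}[t]{c|c|c|l}
k & D_k' & D_k'' & D_k' \text{ meets}\\ \hline
2 & x=b & x=c & D_1',\,D_3'\\
4 & y=0 & y=a & D_3',\,D_5',\,D_{10}'\\
6 & x=a & x=0 & D_0',\,D_5',\,D_7',\,D_{10}''\\
8 & y=ix+b & y=-ix+b & D_7',\,D_7''\\
9 & y=x & y=-x & D_{10}',\,D_{10}''
\end{array}
\]
The last column lists the points of the left table which satisfy the equation of $D_k'$.

\begin{lemma}\label{lem:incidence}
These curves form a simple normal crossing divisor on $\Ybar$. Up to $\sigma$, its nodes are those recorded in the last column, one point of $D_9'\cap D_8'$, and one point of $D_9'\cap D_8''$.
\end{lemma}

\begin{proof}
We only have to find the common points of the ten elliptic curves which are not $2$-torsion. A horizontal or vertical curve in the table meets the others only at $2$-torsion points. The two curves $y=\pm x$ meet each other only at $2$-torsion points, and so do the two curves $y=\pm ix+b$. Up to $\sigma$, it remains to intersect $y=x$ with $y=\pm ix+b$. For each sign, the equation $(1\mp i)x=b$ has two solutions. They are not $2$-torsion, since $1\mp i$ maps the $2$-torsion points to $\{0,a\}$. So they are exchanged by $-1$ and give one transversal intersection point on $\Ybar$, which lies on no third curve.
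\end{proof}

\begin{lemma}\label{lem:independent}
The classes of $D_k'-D_k''$, $1\le k\le10$, are linearly independent in $H^2(\Ybar,\mathbb{C})$.
\end{lemma}

\begin{proof}
Suppose that $\sum_{k=1}^{10}r_k(D_k'-D_k'')$ has class zero. Intersecting in turn with $D_0'$, $D_7'$, $D_8'$, $D_9'$ gives $r_6=r_7=r_8=r_9=0$. Next $D_5'$ and $D_{10}'$ give $r_5=r_{10}=r_4/2$, and then $D_4'$ gives $r_3=r_4$. Finally $D_1'$, $D_2'$, $D_3'$ give $r_k=kr_1$ for $k\le4$. Hence $r_1=0$, and every $r_k$ vanishes.
\end{proof}

Let $D_k\subset Y$ be the image of $D_k'$. It is a $(-2)$-curve, since $D_k'\cap D_k''=\emptyset$. By Lemma~\ref{lem:incidence}, these curves have simple normal crossings and the dual graph shown in Figure~\ref{fig:graph}. Put
\[
D=D_1+\dots+D_{10}.
\]
This divisor has $14$ nodes, so $D^2=-20+28=8$. The curve $D_0$ is not part of $D$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.1cm,y=1cm,v/.style={circle,draw,fill=white,inner sep=1.7pt}]
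\foreach \k in {1,...,10} \node[v] (n\k) at (\k,0) {};
\foreach \k in {1,2,3,4,5,7,8,9,10} \node at (\k,-0.35) {$D_{\k}$};
\node at (5.72,-0.35) {$D_6$};
\node[v] (n0) at (6,-1) {};
\node at (6.35,-1) {$D_0$};
\draw (n1)--(n2)--(n3)--(n4)--(n5)--(n6)--(n7)--(n8)--(n9)--(n10);
\draw (n6)--(n0);
\draw[dashed] (n7) to[bend left=40] (n8);
\draw[dashed] (n8) to[bend left=40] (n9);
\draw[dashed] (n9) to[bend left=35] (n10);
\draw[dashed] (n6) to[bend left=55] (n10);
\draw[dashed] (n4) to[bend left=70] (n10);
\end{tikzpicture}
\caption{The curves on $Y$. Each edge is one intersection point. The five dashed edges are the points to be blown up.}
\label{fig:graph}
\end{figure}

Let $Z\to Y$ be the blow-up at five distinct points: the points $D_4\cap D_{10}$ and $D_6\cap D_{10}$, and one of the two points in each of $D_7\cap D_8$, $D_8\cap D_9$, $D_9\cap D_{10}$. Call the exceptional curves $G_1,\dots,G_5$, in this order, and let $C_k$ be the proper transform of $D_k$. Then $C=C_1+\dots+C_{10}$ is the linear chain
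\[
\uc{-2}-\uc{-2}-\uc{-2}-\uc{-3}-\uc{-2}-\uc{-3}-\uc{-3}-\uc{-4}-\uc{-4}-\uc{-5}.
\]
Let $f:Z\to X$ contract $C$ to a point $P$. The normal surface $X$ is projective by Artin's theorem on the contraction of rational configurations~\cite{Artin}. Read from the right, the chain has Hirzebruch--Jung continued fraction
\[
[5,4,4,3,3,2,3,2,2,2]=\frac{5408}{1143}=\frac{2\cdot52^2}{2\cdot52\cdot11-1}.
\]
(The chains $C_1+\dots+C_k$ have determinants $2,3,4,9,14,33,85,307,1143,5408$, up to sign.) Thus $P$ is the cyclic quotient singularity $\frac{1}{5408}(1,1143)$, which is of class $T$~\cite[\S3]{KSB}. Explicitly, it is the fiber $t=0$ of the $\mathbb{Q}$-Gorenstein smoothing
\begin{equation}\label{eq:local}
\{z_1z_2=z_3^{104}+t\}/\mu_{52},\qquad \mu_{52}\text{ acting with weights }(1,-1,11).
\end{equation}

\begin{proposition}\label{prop:ample}
$K_X$ is ample and $K_X^2=4$.
\end{proposition}

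\begin{proof}
Since $K_Z\equiv\sum G_j$, we have
\begin{equation}\label{eq:K}
f^*K_X\equiv\sum_{j=1}^{5}G_j+\sum_{k=1}^{10}d_kC_k .
\end{equation}
Put $e_k=-C_k^2$ and $d_0=d_{11}=0$. The conditions $f^*K_X\cdot C_k=0$ read $e_kd_k-d_{k-1}-d_{k+1}=e_k-2$, and their solution is
\[
(d_1,\dots,d_{10})=\tfrac1{52}(11,22,33,44,47,50,51,51,49,41).
\]
An exceptional curve joining $C_k$ and $C_l$ has degree $d_k+d_l-1$ with respect to $f^*K_X$. So $G_1,\dots,G_5$ have the positive degrees $\frac{33}{52},\frac{39}{52},\frac{50}{52},\frac{48}{52},\frac{38}{52}$. By~\eqref{eq:K}, $K_X^2$ is the sum of these numbers, which is $\frac{208}{52}=4$.

The right side of~\eqref{eq:K} is effective, and its support is the whole preimage of $D$. By the Nakai--Moishezon criterion, it now suffices to show that every irreducible curve $\Gamma\subset Y$ meets $D$. If not, then $\Gamma^2<0$ by the Hodge index theorem, since $D^2>0$. So $\Gamma$ is a $(-2)$-curve, and it lifts to two disjoint $(-2)$-curves $\Gamma',\Gamma''$ on $\Ybar$. The class $\Gamma'-\Gamma''$ has square $-4$ and is orthogonal to the ten classes of Lemma~\ref{lem:independent}. We get eleven independent anti-invariant divisor classes, in addition to the ten invariant ones coming from $Y$. This contradicts $h^{1,1}(\Ybar)=20$.
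\end{proof}

By Theorem~\ref{thm:smoothing} below, $X$ is the central fiber of a proper flat family over a disk which is given by~\eqref{eq:local} near $P$. Let $X_t$ be a fiber with $t\neq0$ small. It is a smooth surface. A multiple of the relative canonical divisor is Cartier, so $K^2$ is constant in the family, and ampleness of $K$ is an open condition. Hence $K_{X_t}$ is ample and $K_{X_t}^2=4$. In particular $X_t$ is minimal and of general type. Since $P$ is a rational singularity,
\[
\chi(\mathcal{O}_{X_t})=\chi(\mathcal{O}_X)=\chi(\mathcal{O}_Z)=1.
\]
The next proposition implies $q(X_t)=0$, and therefore $p_g(X_t)=0$. So it gives Theorem~\ref{thm:main} with $S=X_t$.

\begin{proposition}\label{prop:pi1}
The fundamental group of $X_t$ is $\mathbb{Z}/2\mathbb{Z}$.
\end{proposition}

\begin{proof}
Let $N$ be a small closed plumbing neighborhood of $C$. Let $L$ be its boundary and $W$ the closure of $Z\setminus N$. Then
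\[
Z=W\cup_LN,\qquad X_t\cong W\cup_LM,
\]
where $M$ is the Milnor fiber of~\eqref{eq:local}. The manifold $L$ is a lens space, and $\pi_1(L)$ is generated by a meridian of the end curve $C_{10}$~\cite{Mumford}.

The sphere $C_0$ meets $C$ transversally at a single point, which lies on $C_6$. So a meridian of $C_6$ bounds the disk $C_0\cap W$. The annulus $G_2\cap W$ joins a meridian of $C_6$ to a meridian of $C_{10}$. Hence the map $\pi_1(L)\to\pi_1(W)$ is trivial.

The neighborhood $N$ is simply connected. The map $\pi_1(L)\to\pi_1(M)$ is onto, because the Stein surface $M$ is obtained from a collar of its boundary by attaching handles of index at least $2$. Van Kampen's theorem, applied to both decompositions, gives
\[
\pi_1(X_t)\cong\pi_1(W)\cong\pi_1(Z)\cong\pi_1(Y)=\mathbb{Z}/2\mathbb{Z}.\qedhere
\]
\end{proof}

\section{Existence of the $\mathbb{Q}$-Gorenstein smoothing}\label{sec:smoothing}

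One statement used above remains to be proved.

\begin{theorem}\label{thm:smoothing}
The local smoothing~\eqref{eq:local} of $P$ is induced by a deformation of $X$ over a small disk.
\end{theorem}

We use the standard local-to-global principle for deformations. Here $T_X$ denotes the sheaf of derivations of $\mathcal{O}_X$.

\begin{proposition}[{Wahl~\cite[Proposition~6.4]{Wahl}; see also~\cite[\S2]{LP}}]\label{prop:Wahl}
If a normal projective surface $X$ satisfies $H^2(X,T_X)=0$, then every deformation of the germs of its singular points is induced by a deformation of $X$.
\end{proposition}

Theorem~\ref{thm:smoothing} is therefore a consequence of the following vanishing.

\begin{proposition}\label{prop:vanishing}
The surface $X$ of Section~\ref{sec:construction} satisfies $H^2(X,T_X)=0$.
\end{proposition}

\begin{proof}
By Serre duality, $H^2(X,T_X)$ is dual to $\operatorname{Hom}(T_X,\mathcal{O}_X(K_X))$. An element of this space is determined by its restriction to $X\setminus\{P\}=Z\setminus C$, which is a section $s$ of $\Omega^1\otimes\Omega^2$. We show that $s=0$.

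We first bound the poles of $s$. Near $P$, write $X$ as the quotient of $\mathbb{C}^2$, with coordinates $u,v$, by a diagonal action of $\mu_m$ which is free off the origin. The pullback of $s$ extends over the origin by Hartogs' theorem. So it has the form
\[
\Bigl(g\,\frac{du}{u}+h\,\frac{dv}{v}\Bigr)\otimes\Bigl(\frac{du}{u}\wedge\frac{dv}{v}\Bigr),
\]
with $g$ and $h$ holomorphic and divisible by $uv$. The forms $du/u$ and $dv/v$ are invariant, hence so are $g$ and $h$. Thus $g$ and $h$ define holomorphic functions near $C\subset Z$ which vanish on $C$. Up to the factor $m$, the forms $du/u$ and $dv/v$ are the logarithmic derivatives of the invariant functions $u^m$ and $v^m$. So at a general point of each component of $C$ they have at most logarithmic poles, and their wedge product has at most a simple pole. The zeros of $g$ and $h$ cancel this last pole. Therefore $s$ is a section of $\Omega^1_Z(\log C)\otimes\Omega^2_Z$ at such a point.

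Now regard $s$ as a section over $Y\setminus D$. The map $Z\to Y$ is an isomorphism at a general point of each component of $C$. Hence $s$ extends to a section of the locally free sheaf $\Omega^1_Y(\log D)\otimes\Omega_Y^2$ away from finitely many points, and so on all of $Y$. Its pullback to $\Ybar$ is $\eta\otimes\omega$, where $\eta$ is a $1$-form with at most logarithmic poles along $\sum_{k=1}^{10}(D_k'+D_k'')$. This pullback is $\sigma$-invariant and $\sigma^*\omega=-\omega$, so $\sigma^*\eta=-\eta$.

The residue of $\eta$ along $D_k'$ is a holomorphic function on $D_k'$, hence a constant $r_k$. The residue along $D_k''$ is then $-r_k$. By the residue theorem, the divisor $\sum_{k=1}^{10}r_k(D_k'-D_k'')$ has class zero in $H^1(\Ybar,\Omega^1_{\Ybar})\subset H^2(\Ybar,\mathbb{C})$. Lemma~\ref{lem:independent} shows that all $r_k$ vanish. So $\eta$ is a holomorphic $1$-form on a K3 surface, and $\eta=0$. Hence $s=0$.
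\end{proof}

This completes the proof of Theorem~\ref{thm:smoothing}, and with it the proof of Theorem~\ref{thm:main}.

\begin{remark}
The last argument does not apply to the configuration of~\cite{Park,KLP}, which contains a non-multiple nodal fiber $F$ of an elliptic fibration. Choose a coordinate $w$ on the base of the induced fibration of the K3 cover so that the covering involution acts by $w\mapsto-w$ and the two fibers over $F$ are $w=\pm1$. If $\omega$ is the $2$-form of that cover, then
\[
\frac{dw}{w^2-1}\otimes\omega
\]
is invariant. After the nodes of the two fibers are blown up, the simple pole of the first factor along each exceptional curve is cancelled by the zero of $\omega$. We obtain a nonzero section of $\Omega_V^1(\log F)(K_V)$, where $V$ is the Enriques surface blown up at the node and $F$ now denotes the proper transform. So the vanishing in~\cite[Proposition~3.4]{Park} and~\cite[Proposition~3.1]{KLP} does not hold as stated in the arXiv versions of these papers. This does not show that the singular surface considered there has no smoothing, and we make no claim about that question.
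\end{remark}

\begin{thebibliography}{99}

\bibitem{Artin} M.~Artin, \emph{Some numerical criteria for contractability of curves on algebraic surfaces}, Amer. J. Math. \textbf{84} (1962), 485--496.

\bibitem{Barlow} R.~Barlow, \emph{Some new surfaces with $p_g=0$}, Duke Math. J. \textbf{51} (1984), 889--904.

\bibitem{BHPV} W.~Barth, K.~Hulek, C.~Peters, A.~Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, Berlin, 2004.

\bibitem{CS} D.~Cartwright, T.~Steger, \emph{Enumeration of the 50 fake projective planes}, C. R. Math. Acad. Sci. Paris \textbf{348} (2010), 11--13.

\bibitem{KLP} J.~Keum, Y.~Lee, H.~Park, \emph{Construction of surfaces of general type from elliptic surfaces via $\mathbb{Q}$-Gorenstein smoothing}, Math. Z. \textbf{272} (2012), 1243--1257; arXiv:1008.1222.

\bibitem{KSB} J.~Koll\'ar, N.~I.~Shepherd-Barron, \emph{Threefolds and deformations of surface singularities}, Invent. Math. \textbf{91} (1988), 299--338.

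\bibitem{Kondo} S.~Kondo, \emph{Enriques surfaces with finite automorphism groups}, Japan. J. Math. \textbf{12} (1986), 191--282.

\bibitem{LP} Y.~Lee, J.~Park, \emph{A simply connected surface of general type with $p_g=0$ and $K^2=2$}, Invent. Math. \textbf{170} (2007), 483--505.

\bibitem{MN} S.~Mukai, Y.~Namikawa, \emph{Automorphisms of Enriques surfaces which act trivially on the cohomology groups}, Invent. Math. \textbf{77} (1984), 383--397.

\bibitem{Mumford} D.~Mumford, \emph{The topology of normal singularities of an algebraic surface and a criterion for simplicity}, Publ. Math. IH\'ES \textbf{9} (1961), 5--22.

\bibitem{Park} H.~Park, \emph{A complex surface of general type with $p_g=0$, $K^2=4$, and $\pi_1=\mathbb{Z}/2\mathbb{Z}$}, arXiv:0910.3476.

\bibitem{PPS3} H.~Park, J.~Park, D.~Shin, \emph{A simply connected surface of general type with $p_g=0$ and $K^2=3$}, Geom. Topol. \textbf{13} (2009), 743--767.

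\bibitem{PPS4} H.~Park, J.~Park, D.~Shin, \emph{A simply connected surface of general type with $p_g=0$ and $K^2=4$}, Geom. Topol. \textbf{13} (2009), 1483--1494.

\bibitem{RanaU} J.~Rana, G.~Urz\'ua, \emph{Optimal bounds for T-singularities in stable surfaces}, Adv. Math. \textbf{345} (2019), 814--844; arXiv:1708.02278.

\bibitem{ReyesU} J.~Reyes, G.~Urz\'ua, \emph{Rational configurations in K3 surfaces and simply-connected $p_g=1$ surfaces for $K^2=1,2,3,4,5,6,7,8,9$}, arXiv:2110.10629.

\bibitem{Szabo} Z.~Szab\'o, \emph{Three minimal surfaces with $p_g=0$ and $(K^2,|\pi_1|)=(8,875),(6,1),(5,1)$}, arXiv:2612.39521.

\bibitem{Wahl} J.~Wahl, \emph{Smoothings of normal surface singularities}, Topology \textbf{20} (1981), 219--246.

\end{thebibliography}

\end{document}
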